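\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}{Example}

\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}
\def\G{\Gamma}
\def\CC{\mathcal C}
\def\br{\mathbf r}
\def\one{\mathbf 1}
\def\eps{\varepsilon}

\begin{document}

\title[Layered triangulations with angle structures]
{Ideal triangulations of surface bundles; layering and angle structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kang and Rubinstein identified the obstruction to deforming a taut ideal
triangulation into an angle structure. They showed that it vanishes for the
standard triangulations of once-punctured torus bundles, and that it does not
vanish for many layered triangulations of other bundles.

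We prove that on a bundle the obstruction can always be avoided. Every fibration
of an orientable cusped hyperbolic 3-manifold has a layered, hence taut, ideal
triangulation which admits an angle structure. This was previously known, by way
of veering triangulations, when every singularity of the monodromy is a puncture.
It follows that every cusped hyperbolic 3-manifold has a finite cover with a
triangulation that is both taut and angled. For manifolds that do not fibre, we
do not decide whether the cover is needed.
\end{abstract}
\maketitle

\section{Introduction}

Surfaces and 3-manifolds are connected and oriented throughout. A cusped
hyperbolic 3-manifold is a non-compact, complete hyperbolic 3-manifold of finite
volume. Ideal triangulations, of surfaces and of 3-manifolds, may have
self-identifications.

Let $\bar S$ be a closed surface, let $P\subset\bar S$ be a non-empty finite set
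of punctures, and put $S=\bar S\setminus P$. By a theorem of Thurston \cite{th},
the cusped hyperbolic 3-manifolds that fibre over the circle are exactly the
mapping tori $M_\phi$ of orientation-preserving pseudo-Anosov maps $\phi$ of such
surfaces. We fix one of these maps and use the following standard facts
\cite{flp,fm}.

\begin{itemize}
\item $\bar S$ has a flat metric with cone points, with a horizontal and a
vertical foliation. The map $\phi$ multiplies horizontal lengths by some $k>1$
and divides vertical lengths by $k$.
\item A point of cone angle $n\pi$ has $n$ horizontal and $n$ vertical prongs.
The cone points in $S$ form a finite set $Z$, and they have $n\ge3$. We call them
\emph{zeros}.
\item No horizontal or vertical segment joins two points of $P\cup Z$, and every
infinite horizontal half-leaf is dense.
\item No positive power of $\phi$ preserves the isotopy class of an essential
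ideal arc, or of an essential non-peripheral simple closed curve.
\end{itemize}
All of this remains true if a $\phi$-invariant subset of $Z$ is added to $P$.

Lackenby \cite{la} proved that every cusped hyperbolic 3-manifold has a taut
ideal triangulation. Kang and Rubinstein \cite{kr} hoped to obtain angle
structures by deforming these. Their main theorem says that a given taut
triangulation can be deformed exactly when certain branched normal classes are
absent. Luo and Tillmann \cite{lt} extended this criterion to arbitrary
triangulations. The criterion leaves open whether a triangulation satisfying it
exists.

\medskip
{\bf Question.} {\it Does every cusped hyperbolic 3-manifold have a taut ideal
triangulation which admits an angle structure?}
\medskip

The answer is yes for once-punctured torus bundles \cite{kr,gu}. More generally,
Agol \cite{ag} constructed a layered veering triangulation of the mapping torus
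of $\phi$ restricted to $S\setminus Z$. Hodgson, Rubinstein, Segerman and
Tillmann \cite{hrst} proved that veering triangulations admit angle structures,
and Futer and Gu\'eritaud \cite{fg} gave explicit ones. This settles the question
for $M_\phi$ when $Z$ is empty. When $Z$ is not empty it triangulates a different
manifold, with extra cusps.

If tautness is not required, angle structures were found under a homological
hypothesis by Hodgson, Rubinstein and Segerman \cite{hrs}. A recent preprint of
Ge \cite{ge} gives a geometric triangulation of every cusped hyperbolic
3-manifold. Both constructions start from the Epstein--Penner decomposition, and
neither provides a taut structure.

Our main result, Theorem \ref{main}, answers the question for every $M_\phi$,
with no hypothesis on the zeros. The triangulation is layered with respect to the
given fibration. We do not answer the question for manifolds that do not fibre,
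except after passing to a finite cover.

The proof has two parts. In Section 3 we cut $S$ along the vertical prongs at the
punctures and let the cuts shrink. This is a form of Rauzy--Veech induction
\cite{ra,ve}, and its flips, read backwards, are Mosher's combing moves
\cite{mo}. It gives the theorem, except that we must drill out the zeros whose
prongs are rotated with order at least four. In Section 4 we fill these zeros
back in, using an angle structure on the drilled manifold to choose the
triangulation of each solid torus. That step uses placing triangulations
\cite{drs} and Penner's $h$-lengths \cite{pe}. Filling a cusp by a solid torus
chosen to fit given angles also appears, in a different setting, in work of
Gu\'eritaud and Schleimer \cite{gs}.

\section{Tautness, layering and angle structures}

\begin{df}
An \emph{angle structure} on an ideal triangulation assigns a positive angle to
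each pair of opposite edges of each tetrahedron. The three angles of a
tetrahedron add to $\pi$, and the angles around each edge add to $2\pi$. (This is
often called a strict angle structure.)

A \emph{taut structure} is a coorientation of the faces such that each
tetrahedron has two inward and two outward faces, subject to the following
condition. In each tetrahedron, give angle $\pi$ to the edge between the inward
faces and to the edge between the outward faces, and angle $0$ to the other
edges. Then the angles around each edge add to $2\pi$.
\end{df}

Suppose an edge $13$ of an ideal triangulation of $S$ lies between two distinct
triangles $123$ and $134$. The \emph{flip} $13\to24$ replaces it by the other
diagonal of the quadrilateral $1234$. Here and below, labels denote vertices of
an abstract polygon, and different labels may represent the same puncture.

\begin{df}
A \emph{periodic sequence} is a sequence $(T_i)_{i\in\Z}$ of ideal triangulations
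of $S$, up to isotopy, with a flip from each $T_i$ to $T_{i+1}$, such that $\phi$
shifts the sequence by some $m>0$.
\end{df}

Since $\phi$ has no periodic arc, every edge of $T_i$ is created by an earlier
flip and removed by a later one. Attach a tetrahedron for each flip and divide by
$\phi$. The result is a taut ideal triangulation $\G$ of $M_\phi$, called
\emph{layered} \cite{la,ag}. The angles $\pi$ are at the two diagonals of each
flip. An edge of $\G$ is the $\phi$-orbit of an edge of the sequence, followed
from its creation to its removal.

\begin{df}
A \emph{weight} is a real function $w$ on the edges of $\G$. The two
\emph{slacks} of a flip $13\to24$ are the linear functionals
\begin{align*}
q_1(w)&=w(13)+w(24)-w(12)-w(34),\\
q_2(w)&=w(13)+w(24)-w(14)-w(23).
\end{align*}
There are $2m$ slacks, two for each tetrahedron. A weight is \emph{vertical} if
all its slacks are non-negative, and \emph{trivial} if they all vanish.
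\end{df}

Suppose a normal class has only triangles and quadrilaterals with two angles
$\pi$, and let $w$ count its intersections with the edges. Then the slacks of $w$
are twice its quadrilateral coordinates. So the next statement is the form that
the criterion of \cite{kr,lt} takes here. We include the short proof.

\begin{thm}\label{dual}
The following are equivalent.
\begin{enumerate}
\item $\G$ admits an angle structure.
\item There are numbers $x_q>0$, one for each slack, with $\sum_q x_q\,q=0$.
\item Every vertical weight is trivial.
\end{enumerate}
\end{thm}

\begin{proof}
Given numbers $x_q$, put the angle $x_{q_1}$ on $12$ and $34$, the angle
$x_{q_2}$ on $14$ and $23$, and the angle $\pi-x_{q_1}-x_{q_2}$ on the diagonals.
The angle sum around an edge $E$ is $2\pi-\sum_q x_q\,q(w_E)$, where $w_E$ is the
indicator function of $E$. A positive solution of the equation in (2) can be
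scaled to be as small as we like. Hence (1) and (2) are equivalent. The
equivalence of (2) and (3) is Stiemke's theorem of the alternative.
\end{proof}

It is enough to exclude one of the two quadrilateral types in each tetrahedron.
The same reduction to embedded surfaces is used in \cite{hrst}.

\begin{thm}\label{half}
Suppose that every vertical weight has at least one vanishing slack at each flip.
Then $\G$ admits an angle structure.
\end{thm}

\begin{proof}
The vertical weights form a rational polyhedral cone, so it suffices to show that
an integral vertical weight $w$ is trivial. Adding a constant to $w$ does not
change its slacks. So after doubling $w$ and adding a large even constant, we may
assume that its values are even and satisfy the triangle inequalities in every
triangle. Then $w$ gives the normal coordinates, with respect to $T_i$, of a
multicurve $c_i$, which may have peripheral components.

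By hypothesis, at every flip
$$w(13)+w(24)=\max\{w(12)+w(34),\ w(14)+w(23)\}.$$
This is the rule by which normal coordinates change under a flip, so all the
$c_i$ are isotopic. Also $c_m=\phi(c_0)$. Therefore every component of $c_0$ is
peripheral. If $n_p$ components surround the puncture $p$, then an edge from $p$
to $p'$ has weight $n_p+n_{p'}$, and all slacks vanish. Now apply Theorem
\ref{dual}.
\end{proof}

We next give a local condition that forces slacks to vanish. Given a weight $w$,
the \emph{value} of the corner at $1$ of a triangle $123$ is
$w(12)+w(13)-w(23)$.

\begin{df}
A \emph{marking} of a triangulation is a set of corners, at most one in each
triangle. A flip $13\to24$ is \emph{plain} if neither of its triangles is marked.
It is \emph{guided} if at least one of them is marked, each of their marks is at
an end of $13$, and no two of these marks are at the same end. At each end of
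$13$ the flip merges two corners into one, and the merged corner inherits any
mark.

A \emph{marked periodic sequence} is a periodic sequence with markings, preserved
by $\phi$, in which every flip is plain or guided.
\end{df}

Suppose that in a guided flip the corner at $1$ of $123$ is marked. Let $u$ and
$u'$ be the values of this mark before and after the flip. Then
\begin{equation}\label{lead}
q_2(w)=u-u',\qquad q_1(w)=\bigl(w(13)+w(14)-w(34)\bigr)-u'.
\end{equation}
We call $q_2$ the \emph{leading} slack of the flip. A second mark would be at the
corner $3$ of $134$, and its value also drops by $q_2(w)$.

\begin{lem}\label{marks}
Let $w$ be a vertical weight for a marked periodic sequence. Then every leading
slack of $w$ vanishes, and each mark has constant value. If all flips are guided,
then $\G$ admits an angle structure.
\end{lem}

\begin{proof}
By \eqref{lead}, the sum of the values of the marks of $T_i$ is non-increasing in
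$i$. It is also periodic, so it is constant. This gives the first assertion, and
the second follows from Theorem \ref{half}.
\end{proof}

This argument is dual to the leading--trailing deformations along ladders used in
\cite{fg}. The following configuration of guided flips will occur repeatedly.

\begin{df}\label{pass}
Let $\Pi$ be a polygon made of unmarked triangles, possibly with a puncture in
its interior. Let $v$ be a vertex of $\Pi$, and let $vy_0,\dots,vy_s$ be the
edges of $\Pi$ at $v$, in order. Suppose a triangle $vv'y_0$, marked at $v$, is
attached to the side $vy_0$. The \emph{pass} through $\Pi$ at $v$ is the sequence
of guided flips
$$vy_{i-1}\to v'y_i,\qquad i=1,\dots,s.$$
After the $i$th flip the marked triangle is $vv'y_i$. At the end, $\Pi$ has been
replaced by a polygon with the same triangulation and with $v'$ in place of $v$.
\end{df}

The effect of a pass on the outlines of the polygon and the marked triangle does
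not depend on how $\Pi$ is triangulated. So we may also speak of a pass through
an untriangulated polygon.

Suppose a weight $w$ gives the mark a constant value $u$ during a pass. Then
\begin{equation}\label{incr}
w(v'y_i)=w(vy_i)+\Delta\quad(0\le i\le s),\qquad \Delta=w(vv')-u.
\end{equation}
Conversely, if $w(v'y_i)-w(vy_i)$ is independent of $i$, the value of the mark is
constant. In that case, by \eqref{lead}, the slacks of the $i$th flip are
\begin{equation}\label{passslack}
0\qquad\text{and}\qquad w(vy_{i-1})+w(vy_i)-w(y_{i-1}y_i)-u.
\end{equation}

\section{Slits and marked triangulations}

By a \emph{marked decomposition} we mean a decomposition of $S$, along disjoint
ideal arcs missing $Z$, into marked triangles and one polygon for each zero. The
polygon of a zero contains that zero, and its vertices are labelled by the
horizontal prongs of the zero. Marked decompositions are taken up to isotopy
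fixing $Z$. In a pass, the new vertex $v'$ inherits the label of $v$.

\begin{thm}\label{slit}
There is a marked decomposition $\CC$ which can be changed into $\phi(\CC)$ by
finitely many moves. Each move is either a guided flip of an edge between two
marked triangles, or a pass through the polygon of a zero.
\end{thm}

\begin{proof}
\emph{Cutting the surface.} Number all the vertical prongs at all the punctures.
Given positive numbers $\br=(r_i)$, the $i$th \emph{slit} is the initial segment
of length $r_i$ of the $i$th prong. Its free end is its \emph{tip}. The slits
miss $Z$ and meet one another only at punctures.

Cutting $\bar S$ along the slits gives a compact surface $X(\br)$ with one
boundary circle for each puncture. Consecutive slits at a puncture make an angle
$\pi$, so the boundary is straight except at the tips. Shrinking the slits along
themselves identifies the interior of $X(\br)$ with $S$, canonically up to
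isotopy fixing $Z$.

Consider the foliation by lines of slope $\eps$. Call the tips and the zeros
\emph{special} points. A \emph{connection} is a segment of slope $\eps$ which
joins two special points, possibly equal, and whose interior misses $Z$ and the
slits.

There are $L,\eps_0>0$ with the following property. If $0\le\eps\le\eps_0$ and
all $r_i\ge1/(2k)$, then every segment of slope $\eps$ missing $Z$ and the slits
has length at most $L$. For otherwise a limit of longer and longer segments would
be an infinite horizontal path that does not cross the interiors of the slits of
length $1/(2k)$. This path meets $P\cup Z$ at most once. So it contains a
half-leaf, which is dense, and this is a contradiction. We keep $\eps$ and $\br$
in this range.

Suppose that there is no connection. Then the prongs of slope $\eps$ at the
special points all run to the boundary of $X(\br)$. They form a star for each
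zero and a segment through each tip. These are disjoint, and they cut $X(\br)$
into bands of parallel leaves. Choose one leaf in each band. The chosen arcs cut
$X(\br)$ into discs, one around each star or segment.

In $S$, the disc of a zero is an ideal polygon with one vertex for each prong.
The disc of a tip is an ideal triangle, whose vertices come from the tip and the
two ends of its segment. We mark the corner at the tip. This gives a marked
decomposition $\CC(\eps,\br)$. The set of pairs $(\eps,\br)$ with no connection
is open, and $\CC(\eps,\br)$ is locally constant on it.

\smallskip
\emph{Closing up.} Let $\one=(1,\dots,1)$. Only finitely many segments of length
at most $L$ join special points of $X(\one)$. So after decreasing $\eps_0$, there
is no connection for $(\eps,\one)$ when $0<\eps\le\eps_0$. Hence
$\CC=\CC(\eps,\one)$ is independent of $\eps$ in this range.

The map $\phi$ takes $X(\one)$ to $X(\one/k)$. Since it preserves orientation, it
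takes slope $k^2\eps$ to slope $\eps$. Therefore
$$\CC(\eps,\one)=\CC,\qquad\CC(\eps,\one/k)=\phi(\CC)
\qquad\text{for }0<\eps\le\eps_0/k^2.$$
Fix such an $\eps$ for which $\bar S$ has no closed leaf of slope $\eps$, and no
segment of slope $\eps$ joining points of $P\cup Z$. This excludes only countably
many values. Now shrink all the slits at the same speed:
$$r_i(t)=1+\delta_i-t,\qquad 0\le t\le1-1/k.$$
If the constants $\delta_i$ are small, this path starts at $\CC$ and ends at
$\phi(\CC)$.

\smallskip
\emph{General position.} No connection joins two zeros. None joins a tip to
itself, since it would be a closed leaf. Extend a connection, along the slit at
each end which is a tip, to a path between points of $P\cup Z$. This path
develops to a plane vector $(\xi_1,\xi_2)$, which lies in a countable set
independent of $\br$. Let $C$ be the countable set of resulting numbers
$\pm(\xi_2-\eps\xi_1)$. There are three cases.
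\begin{enumerate}
\item[(a)] The connection joins tips $i\ne j$ whose slits lie on the same side of
it. Then $r_i-r_j\in C$.
\item[(b)] It joins tips $i\ne j$ whose slits lie on opposite sides of it. Then
$r_i+r_j\in C$.
\item[(c)] It joins tip $i$ to a zero. Then $r_i\in C$.
\end{enumerate}
Choose the $\delta_i$ generically. Since $r_i-r_j=\delta_i-\delta_j$, case (a)
never occurs. Moreover, conditions (b) and (c) never hold at the same time for
two different index sets $\{i,j\}$ or $\{i\}$. Two simultaneous connections with
the same index set would form a closed leaf or a segment between zeros. So at
each time there is at most one connection.

\smallskip
\emph{The moves.} In case (b), extend the connection in both directions until it
ends on the boundary. It meets the boundary at four points $0,1,2,3$ in this
order, where $1$ and $2$ are the tips. Just before this time the two slits
overlap in height, so there is a thin band $12$. It lies between the triangle
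$012$, marked at $1$, and the triangle $123$, marked at $2$. Just afterwards
there is a gap between the slits, containing a thin band $03$. It lies between
the triangle $013$, marked at $1$, and the triangle $023$, marked at $2$. This is
a guided flip.

In case (c), a prong of a zero runs through a tip $v$ and continues to a boundary
point $v'$. Let $y_0$ and $y_s$ be the ends of the two neighbouring prongs, with
$y_s$ on the same side as the slit. Just before this time the prong ends on the
slit. So the polygon has a vertex $v$, and the triangle of the tip is $vv'y_0$.
Just afterwards the prong clears the tip and ends at $v'$, and the triangle of
the tip is $vv'y_s$. Both triangles are marked at $v$. This is a pass.

In both cases nothing else changes, and there is no connection at nearby times.
So the times with a connection form a closed discrete set, which is therefore
finite.
\end{proof}

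To turn these moves into flips we subdivide the polygons. Let $z$ be a zero, and
let $\psi$ be the least positive power of $\phi$ that fixes it. Then $\psi$
rotates the prongs of $z$, with some order $n$. We choose a subdivision of the
labelled polygon of $z$ which is invariant under this rotation.

If $n=1$, take any triangulation. If $n\ge2$, one orbit of vertices spans a
diagonal or an $n$-gon. The rotation permutes the remaining pieces freely, so
they can be triangulated invariantly. For $n\le3$ this triangulates the whole
polygon. For $n\ge4$ we call the $n$-gon the \emph{core} of $z$. We place $z$
inside the core, make it a puncture, and join it to the $n$ vertices by edges
called \emph{spokes}. Finally we use $\phi$ to carry the subdivision to the other
zeros in the orbit of $z$.

Let $S^\circ$ be $S$ with the zeros that have cores removed.

\begin{cor}\label{drilled}
The restriction of $\phi$ to $S^\circ$ has a marked periodic sequence in which
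all flips are guided. The layered triangulation $\G^\circ$ of its mapping torus
admits an angle structure.
\end{cor}

\begin{proof}
Subdivide the polygons of $\CC$ as above, and realise each pass of Theorem
\ref{slit} by the flips of Definition \ref{pass}. A pass preserves the labelled
subdivision of its polygon. So the last triangulation is the image of the first
under $\phi$. Extend periodically and apply Lemma \ref{marks}.
\end{proof}

\section{Angle structures on surface bundles}

We can now prove the main result.

\begin{thm}\label{main}
Let $M$ be an orientable cusped hyperbolic 3-manifold which fibres over the
circle. For every fibration of $M$ with connected fibre, there is a layered ideal
triangulation $\G$ of $M$ which admits an angle structure. In particular, the
taut structure on $\G$ is a limit of angle structures.
\end{thm}

\begin{proof}
The last sentence follows from the rest by taking convex combinations. Write
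$M=M_\phi$. If there are no cores, Corollary \ref{drilled} gives the result.
Otherwise, use Theorem \ref{dual} to fix a relation
\begin{equation}\label{rel}
\sum_q x_q\,q=0,\qquad x_q>0,
\end{equation}
among the slacks of $\G^\circ$. We will keep the sequence of Corollary
\ref{drilled} outside the cores, and use \eqref{rel} to retriangulate the cores
without their punctures.

Choose one zero $z$ from each $\phi$-orbit of zeros with cores. The following
construction is made for each chosen $z$, which we omit from the notation. It is
carried to the rest of the orbit by $\phi$.

Identify the vertices of the core with the points $\zeta_j=e^{2\pi ij/n}$, for
$j\in\Z/n$. The return map $\psi$ induces a rotation $\rho$ which is transitive
on them. A pass through the polygon of $z$ at a vertex of the core includes a
pass through the core. Number the passes through the core in order by $a\in\Z$,
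and let $j(a)$ be the vertex at which pass $a$ occurs. Such passes exist, since
every spoke is eventually flipped. So there is $N\ge1$ such that $\psi$ takes
pass $a$ to pass $a+N$, and $j(a+N)=\rho j(a)$. In particular, every vertex is
passed infinitely often in both directions.

In $\G^\circ$, pass $a$ consists of two flips. Let $B_a>0$ be the sum of the
coefficients in \eqref{rel} of their two non-leading slacks. Then $B_{a+N}=B_a$.
Let $e_j$ be the standard basis of $\R^{\Z/n}$, on which $\rho$ acts by
$\rho e_j=e_{\rho j}$. We choose \emph{heights} $h^a\in\R^{\Z/n}$ and a constant
$c$ with
\begin{equation}\label{heights}
h^{a+1}=h^a+B_a\,e_{j(a)},\qquad h^{a+N}=\rho h^a+c\one .
\end{equation}
Given the first equation, it suffices to solve the second for $a=0$. This is
possible because $\rho$ is transitive, so that the image of $1-\rho$ consists of
all vectors with coordinate sum zero.

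Put $\lambda_{ij}=|\zeta_i-\zeta_j|$. Consider a flip $13\to24$ in the core,
where $1,2,3,4$ denote any four vertices in cyclic order. Let $\Lambda_i$ be the
product of the three lengths $\lambda_{ij}$ from $i$ to the other three vertices,
and set
$$\kappa(h)=\frac{h_2}{\Lambda_2}+\frac{h_4}{\Lambda_4}
-\frac{h_1}{\Lambda_1}-\frac{h_3}{\Lambda_3}.$$
The four vertices lie on a circle, so $1/\Lambda_i$ is proportional to the area
of the triangle spanned by the other three. Lift each $\zeta_j$ to
$(\zeta_j,h_j)\in\R^3$. Then $\kappa(h)$ is a positive multiple of the height at
which the lifted segment $24$ passes over the lifted segment $13$.

\medskip
{\bf Claim 1.} {\it There are triangulations $K_a$ of the unpunctured core, with
$K_{a+N}=\rho K_a$, such that $K_{a+1}$ is obtained from $K_a$ by flips which all
have $\kappa(h^{a+1})>0$.}
\medskip

If $\kappa(h)\ne0$ for all quadruples, the upper faces of the convex hull of the
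lifted vertices project to a triangulation $K(h)$. It depends only on the signs
of the numbers $\kappa(h)$.

Order the vertices by the time of their latest pass before pass $a$. Choose small
numbers $\eta_j>0$, each much larger than those of the vertices earlier in this
order, and put $K_a=K(h^a-\eta)$. The sign of $\kappa(h^a-\eta)$ is that of
$\kappa(h^a)$ if this is non-zero. Otherwise it is determined by the last vertex
of the quadruple. So $K_a$ is well defined, and $K_{a+N}=\rho K_a$ by
\eqref{heights}.

Let $j=j(a)$. The order for $a+1$ is the order for $a$ with $j$ moved to the end.
So we may take $K_{a+1}=K(h^{a+1}-\eta')$, where $\eta'$ agrees with $\eta$
except at $j$, and $\eta'_j$ is small but much larger than all entries of $\eta$.
Move linearly from $h^a-\eta$ to $h^{a+1}-\eta'$. Only the height of $j$ changes,
and it increases.

No four of the other lifted vertices are coplanar. So at every moment, each upper
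face is a triangle or a quadrilateral with vertex $j$. The triangulation
therefore changes by finitely many flips. Each creates a diagonal at $j$, and its
$\kappa$ increases through zero. For such a flip, $\kappa(h^{a+1}-\eta')>0$. Also
$\kappa(\eta')>0$, since $\eta'_j$ dominates and has a positive coefficient.
Adding gives $\kappa(h^{a+1})>0$. This proves Claim 1.

\medskip
We now define $\G$. Take the sequence of Corollary \ref{drilled} and remove the
spokes. Just before pass $a$, let the core be triangulated by $K_a$. Carry out
the pass as in Definition \ref{pass}. Then immediately change $K_a$ to $K_{a+1}$
by the flips of Claim 1, chosen periodically in $a$. These flips are plain. The
result is a marked periodic sequence on $S$, and $\G$ is its layered
triangulation.

Call a flip \emph{inner} if it belongs to a pass through a core or is one of the
plain flips, and \emph{outer} otherwise. Use the same words for slacks. The
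triangulations $\G$ and $\G^\circ$ have the same outer flips. They also have the
same edges, apart from the diagonals of the cores in $\G$ and the spokes in
$\G^\circ$.

Let $w$ be a vertical weight on $\G$. By Theorem \ref{dual}, it remains to show
that $w$ is trivial. By Lemma \ref{marks}, its leading slacks vanish and the
marks have constant values. Let $u_a$ be the value of the mark that makes pass
$a$, and let $\Delta_a$ be the increment in \eqref{incr}. Write $w^a(ij)$ for the
weight of the edge $ij$ of $K_a$ just before pass $a$.

\medskip
{\bf Claim 2.} {\it There are vectors $U^a\in\R^{\Z/n}$ with
\begin{equation}\label{pot}
w^a(j,j+1)=U^a_j+U^a_{j+1},\qquad
U^{a+1}=U^a+\Delta_a\,e_{j(a)},\qquad U^{a+N}=\rho U^a .
\end{equation}
If $\sigma_a=2U^a_{j(a)}-u_a$, then
\begin{equation}\label{outer}
\sum_{q\ \mathrm{outer}}x_q\,q(w)+\sum_z\sum_{a=0}^{N-1}B_a\sigma_a=0,
\end{equation}
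where $z$ runs over the chosen zeros.}
\medskip

Let $A$ be the affine space of solutions $U^0$ of the first equations of
\eqref{pot} for $a=0$. Given $U^0\in A$, define $U^a$ by the second equation. By
\eqref{incr}, the first equations then hold for all $a$. Since $w$ is periodic,
$U^0\mapsto\rho^{-1}U^N$ is an affine map from $A$ to itself. A fixed point of
this map satisfies the third equation for $a=0$, and hence for all $a$.

If $n$ is odd, $A$ is a single point. If $n$ is even, $\rho$ rotates by an odd
number of steps, because it is transitive. The alternating sum
$\sum_j(-1)^jw^a(j,j+1)$ is independent of $a$ by \eqref{incr}, and it changes
sign when $a$ increases by $N$. So it vanishes. Hence $A$ is a line, parallel to
the vector with entries $(-1)^j$. The affine map acts on this direction by $-1$,
so it has a fixed point. This proves \eqref{pot}.

Define a weight $w^\circ$ on $\G^\circ$ as follows. It agrees with $w$ except on
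the spokes. The spoke at $j$ just before pass $a$ has weight $U^a_j$. This is
well defined by \eqref{pot}. In pass $a$ of $\G^\circ$, the weights of the spoke
and of the two sides at $j=j(a)$ all increase by $\Delta_a$. So the mark has
constant value $u_a$. By \eqref{passslack}, the two leading slacks vanish, and
the other two are
$$w^a(j,j\pm1)+U^a_j-U^a_{j\pm1}-u_a=\sigma_a .$$
The relation \eqref{rel} holds for all weights, vertical or not. Evaluating it on
$w^\circ$ gives \eqref{outer}. This proves Claim 2.

\medskip
{\bf Claim 3.} {\it The sum $\sum_{a=0}^{N-1}B_a\sigma_a$ is a linear
combination, with all coefficients positive, of the non-leading slacks of $w$ in
the passes $0,\dots,N-1$ and of both slacks of $w$ in each plain flip following
these passes.}
\medskip

We follow the core through one period. We write $h$ and $U$ for the current
vectors, which change from $h^a,U^a$ to $h^{a+1},U^{a+1}$ at pass $a$. On the
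edges of the current triangulation of the core, put
$$\bar w(ij)=w(ij)-U_i-U_j .$$
By \eqref{incr} and \eqref{pot}, $\bar w$ vanishes on the sides, is unchanged by
passes, and is periodic. At a plain flip it has the same slacks as $w$.

For the corner $\gamma$ at $j$ of a triangle $ijl$, put
$$\beta_\gamma=\frac{\lambda_{il}}{\lambda_{ij}\lambda_{jl}},\qquad
\bar u_\gamma=\bar w(ij)+\bar w(jl)-\bar w(il),\qquad h_\gamma=h_j .$$
By Ptolemy's relation, $\beta$ is additive when two corners are merged. So the
sum of $\beta_\gamma$ over the corners at one vertex is a constant $\beta_0>0$.
It does not depend on the triangulation, nor on the vertex, since the polygon is
regular. We compute how the quantity
$$F=\sum_\gamma h_\gamma\,\beta_\gamma\,\bar u_\gamma$$
changes.

\emph{At a pass.} Pass $a$ has one flip for each corner $\gamma$ at $j(a)$. By
\eqref{passslack}, its non-leading slack is $q_\gamma(w)=\bar u_\gamma+\sigma_a$.
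The only change in $F$ comes from adding $B_a$ to $h_{j(a)}$. So $F$ increases by
\begin{equation}\label{dpass}
B_a\sum_{\gamma\ \mathrm{at}\ j(a)}\beta_\gamma\,q_\gamma(w)
-\beta_0B_a\sigma_a .
\end{equation}

\emph{At a plain flip $13\to24$.} Put
$Q=\lambda_{12}\lambda_{34}\,q_1(w)+\lambda_{14}\lambda_{23}\,q_2(w)$. The
corners at $1$ of the triangles $123$ and $134$ are merged. Their values of
$\bar u$ exceed that of the merged corner by $q_2(w)$ and $q_1(w)$ respectively.
So the vertex $1$ contributes a change of
$$-h_1\left(\frac{\lambda_{23}}{\lambda_{12}\lambda_{13}}\,q_2(w)
+\frac{\lambda_{34}}{\lambda_{13}\lambda_{14}}\,q_1(w)\right)
=-\frac{h_1}{\Lambda_1}\,Q .$$
Similarly the vertex $3$ contributes $-h_3Q/\Lambda_3$. At $2$ and $4$ a corner
is split, and the contributions are $h_2Q/\Lambda_2$ and $h_4Q/\Lambda_4$. So $F$
increases by
\begin{equation}\label{dflip}
\kappa(h)\bigl(\lambda_{12}\lambda_{34}\,q_1(w)
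+\lambda_{14}\lambda_{23}\,q_2(w)\bigr),
\end{equation}
and $\kappa(h)>0$ by Claim 1.

\emph{Over a period.} By \eqref{heights} and periodicity, the total change in $F$
is $c\sum_\gamma\beta_\gamma\bar u_\gamma$. In this sum, a triangle $123$
contributes to the coefficient of $\bar w(13)$ the amount
$$\frac{\lambda_{12}^2+\lambda_{23}^2-\lambda_{13}^2}
{\lambda_{12}\lambda_{23}\lambda_{13}}=\frac{2\cos\theta}{\lambda_{13}},$$
where $\theta$ is its Euclidean angle at $2$. The two angles opposite a diagonal
add to $\pi$, so every diagonal has coefficient zero. On the sides, $\bar w=0$.
Hence the total change is zero.

Adding \eqref{dpass} and \eqref{dflip} over a period and dividing by $\beta_0$
proves Claim 3.

\medskip
Substitute Claim 3 into \eqref{outer}. We obtain a vanishing linear combination,
with positive coefficients, of all the outer slacks of $w$ and all its inner
slacks other than the leading ones. Since $w$ is vertical, each of these slacks
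is zero. The leading slacks are zero too. So $w$ is trivial, and the theorem is
proved.
\end{proof}

\begin{cor}
Every cusped hyperbolic 3-manifold has a finite cover with a layered ideal
triangulation which admits an angle structure.
\end{cor}

\begin{proof}
By Wise \cite{wi} and Agol \cite{ag2}, every cusped hyperbolic 3-manifold has a
finite cover which fibres over the circle. Apply Theorem \ref{main} to this
cover.
\end{proof}

\section{Examples}

\begin{ex}
Let $S$ be a once-punctured torus. There are no zeros and there are two slits, so
every move in Theorem \ref{slit} is a guided flip between the two triangles. The
resulting triangulation has an angle structure, and so it has no edge of degree
two. Thus no flip undoes the previous one, and we obtain the standard
triangulation of the bundle. This recovers the last example of \cite{kr}.
\end{ex}

\begin{ex}
Suppose that every zero has three prongs, or more generally that every return map
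rotates the prongs with order at most three. Then there are no cores, and
Corollary \ref{drilled} already triangulates $M_\phi$. As soon as there is a
zero, this is not the manifold triangulated in \cite{ag}.
\end{ex}

\begin{ex}
The cores cannot be filled arbitrarily. Suppose that a core is a square. Before
each pass, flip its diagonal if necessary so that it ends at the vertex being
passed. This also gives a layered triangulation of $M_\phi$. Give weight $1$ to
the diagonals of the cores in this orbit, and weight $0$ to all other edges. Each
flip in a pass through these cores has slacks $0$ and $1$. Each flip of a
diagonal has slacks $2$ and $2$, and all other slacks vanish. This weight is
vertical and not trivial, so there is no angle structure.

Compare the choice made in Claim 1 when $N=1$ and $j(a)=a$. Up to scale and an
added constant, $h^0=(0,1,2,3)$. So $K_0$ uses the diagonal $13$, which avoids
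the vertex $0$ that is about to be passed.
\end{ex}

\section{Epilogue}

Theorem \ref{main} shows that the obstruction of \cite{kr} is never forced on a
fibred manifold, whichever fibration is chosen. We close with three limits of
this result.

\medskip
{\bf Observation 1.} The Question of the introduction remains open for manifolds
that do not fibre. Our proof needs invariant vertical prongs to cut along. It
also needs the transverse measure, which lets all the tips move at one speed so
that parallel tips never overtake each other. We have not been able to obtain
substitutes for these from Lackenby's triangulations.

\medskip
{\bf Observation 2.} Orientability is used to tilt the horizontal foliation in a
direction that $\phi$ preserves. Without the tilt, a connection between parallel
tips can persist for an interval of time. We make no claim about non-orientable
bundles.

\medskip
{\bf Observation 3.} We do not claim that $\G$ is geometric. Even layered veering
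triangulations need not be \cite{his}. It would be interesting to know whether
every fibration has a layered triangulation that is geometric.

\begin{thebibliography}{99}

\bibitem{ag2} I. Agol, \emph{Criteria for virtual fibering}, J. Topol. 1 (2008),
269--284.

\bibitem{ag} I. Agol, \emph{Ideal triangulations of pseudo-Anosov mapping tori},
Contemp. Math. 560 (2011), 1--17.

\bibitem{drs} J. A. De Loera, J. Rambau and F. Santos, \emph{Triangulations:
structures for algorithms and applications}, Springer, 2010.

\bibitem{fm} B. Farb and D. Margalit, \emph{A primer on mapping class groups},
Princeton University Press, 2012.

\bibitem{flp} A. Fathi, F. Laudenbach and V. Po\'enaru, \emph{Travaux de Thurston
sur les surfaces}, Ast\'erisque 66--67 (1979).

\bibitem{fg} D. Futer and F. Gu\'eritaud, \emph{Explicit angle structures for
veering triangulations}, Algebr. Geom. Topol. 13 (2013), 205--235.

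\bibitem{ge} H. Ge, \emph{Geometric ideal triangulations of hyperbolic
3-manifolds}, arXiv:2609.27635.

\bibitem{gu} F. Gu\'eritaud, \emph{On canonical triangulations of once-punctured
torus bundles and two-bridge link complements}, with an appendix by D. Futer,
Geom. Topol. 10 (2006), 1239--1284.

\bibitem{gs} F. Gu\'eritaud and S. Schleimer, \emph{Canonical triangulations of
Dehn fillings}, Geom. Topol. 14 (2010), 193--242.

\bibitem{his} C. D. Hodgson, A. Issa and H. Segerman, \emph{Non-geometric veering
triangulations}, arXiv:1406.6439.

\bibitem{hrs} C. D. Hodgson, J. H. Rubinstein and H. Segerman,
\emph{Triangulations of hyperbolic 3-manifolds admitting strict angle
structures}, J. Topol. 5 (2012), 887--908.

\bibitem{hrst} C. D. Hodgson, J. H. Rubinstein, H. Segerman and S. Tillmann,
\emph{Veering triangulations admit strict angle structures}, Geom. Topol. 15
(2011), 2073--2089.

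\bibitem{kr} E. Kang and J. H. Rubinstein, \emph{Ideal triangulations of
3-manifolds II; taut and angle structures}, Algebr. Geom. Topol. 5 (2005),
1505--1533.

\bibitem{la} M. Lackenby, \emph{Taut ideal triangulations of 3-manifolds}, Geom.
Topol. 4 (2000), 369--395.

\bibitem{lt} F. Luo and S. Tillmann, \emph{Angle structures and normal surfaces},
Trans. Amer. Math. Soc. 360 (2008), 2849--2866.

\bibitem{mo} L. Mosher, \emph{Mapping class groups are automatic}, Ann. of Math.
142 (1995), 303--384.

\bibitem{pe} R. C. Penner, \emph{The decorated Teichm\"uller space of punctured
surfaces}, Comm. Math. Phys. 113 (1987), 299--339.

\bibitem{ra} G. Rauzy, \emph{\'Echanges d'intervalles et transformations
induites}, Acta Arith. 34 (1979), 315--328.

\bibitem{th} W. P. Thurston, \emph{Hyperbolic structures on 3-manifolds, II:
surface groups and 3-manifolds which fiber over the circle}, arXiv:math/9801045.

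\bibitem{ve} W. A. Veech, \emph{Gauss measures for transformations on the space
of interval exchange maps}, Ann. of Math. 115 (1982), 201--242.

\bibitem{wi} D. T. Wise, \emph{The structure of groups with a quasiconvex
hierarchy}, Annals of Mathematics Studies 209, Princeton University Press, 2021.

\end{thebibliography}

\end{document}
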